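\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\Tab}{\operatorname{Tab}}
\newcommand{\res}{\operatorname*{res}}
\newenvironment{prf}{\noindent{\it Proof\/}:}{$\;\square$\par\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title[Elliptic quantum groups and spin Ruijsenaars models]
{Elliptic quantum groups, spin Ruijsenaars models and Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We compute the transfer matrices of the modules over
$E_{\tau,\eta}(gl_N)$ attached to arbitrary skew Young diagrams. They are
explicit spin Ruijsenaars operators; the case of one row is the theorem of
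Felder and Varchenko. Conversely, the spin Ruijsenaars operators with vector
spins and any positive integer coupling constant are polynomials in twisted
transfer matrices. These transfer matrices generate the coordinate ring of an
affine chart of a skew Schubert variety.
\end{abstract}
\maketitle

\section{Introduction}
Felder's elliptic quantum group $E=E_{\tau,\gamma/2}(gl_N)$ \cite{F} attaches
to each of its modules commuting difference operators $T_1(y),\dots,T_N(y)$.
These transfer matrices are traces over the exterior powers of the vector
representation $V$. Felder and Varchenko \cite{FV} computed them for the
symmetric power $S^{N\ell}V$, whose zero weight space is a line. They proved
that $T_m(y)$ is then a scalar multiple of the $m$th Ruijsenaars operator
\cite{R} with coupling constant $\ell$. Other modules give matrix valued
operators, which were proposed in \cite{FV} as spin versions of the
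Ruijsenaars model but were not identified.

We identify these operators for the module of any skew Young diagram $Z$, or
of any union of such diagrams in general position (Theorem \ref{tA}). We show
that $T_m(y)$ is a linear combination, with explicit theta quotients as
coefficients, of operators $D_\nu$ labelled by the subdiagrams of $Z$ with
$m\ell$ boxes. Each $D_\nu$ is the Ruijsenaars operator with a projector
inserted and with every shift conjugated by $R$-matrices. In these
$R$-matrices the dynamical parameters of $E$ serve as spectral parameters.
When $Z$ is a row, we get back the theorem of \cite{FV}.

In this formula the integer $\ell$ is both the coupling constant and the size
of the spins. For vector spins we free the coupling constant. For every
non-zero complex coupling the $D_\nu$ then commute, and up to explicit factors
they are the Pl\"ucker coordinates on the skew Schubert variety of $Z$. If the
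step is not a torsion point, they also generate, with the inverse of the total
shift, all symmetric operators commuting with them (Theorem \ref{tB}). For
every positive integer coupling, the algebra of the $D_\nu$ is exactly the
algebra generated by transfer matrices twisted by a permutation (Theorem
\ref{tC}).

We end with some remarks on earlier work. Hasegawa \cite{H} obtained the scalar
Ruijsenaars operators from Belavin's $R$-matrix, for complex coupling and with
explicit scalar factors, so the case of one row is not new. Spin Ruijsenaars
operators were studied in the trigonometric case in \cite{BGHP,LPS}. Their
elliptic versions are due to Matushko and Zotov \cite{MZ} for vertex
$R$-matrices and to Klabbers and Lamers \cite{KL} for dynamical ones. Up to
conventions, the operators of \cite{KL} are the sums $\sum_{|\nu|=m}D_\nu$ for
vector spins and rows in general position. Arutyunov and Hardi \cite{AH}
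quantize the Krichever--Zabrodin spin model by the transfer matrices of a chain
of $L$-operators, and ask how these are related to \cite{KL}. Our results
answer the corresponding question for finite dimensional quantum spaces.

Several of our tools are known. Modules attached to skew diagrams go back to
Cherednik \cite{C}; see \cite{Ko,Zh} for Gelfand--Tsetlin bases and evaluation
modules of $E$. We use the face weights of \cite{JMO} in the form of the
operator of \cite{SU}. For tensor products of exterior powers, the exchange of
spectral and dynamical parameters is the mirror symmetry of stable envelopes
\cite{RSVZ,BR}. The operators of Lemma \ref{lfree} are of the type used in
\cite{KH}, and Lemma \ref{lbil} adapts the bilinear identity for solitons
\cite{DJKM}. For rational models, Schubert cells appear as spectra in
\cite{MTV}, and Pl\"ucker relations between transfer matrices appear in
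\cite{AKLTZ,KP}.

\section{$R$-matrices and tableaux}
Let $\Lambda=\Z+\tau\Z$, $\mathrm{Im}\,\tau>0$, and let $\theta$ be the odd
Jacobi theta function with zero set $\Lambda$. We assume that $\gamma$ is not
a torsion point of $\C/\Lambda$. Put $\kappa=\theta(\gamma)/\theta'(0)$ and
\[
\alpha(x)=\frac{\theta(x+\gamma)}{\theta(x)},\qquad
\beta(u,x)=-\frac{\theta(\gamma)\theta(u+x)}{\theta(u)\theta(x)}.
\]
We shall often use the identities
\begin{gather*}
\beta(u,x)=\beta(x,u)=-\beta(-u,-x),\qquad \res_{u=0}\beta(u,x)=-\kappa,\\
\beta(\gamma,x)=-\alpha(x),\qquad \beta(u,-\gamma)=\alpha(-u),\qquad
\alpha(x-\gamma)\alpha(-x)=1.
\end{gather*}

\noindent{\bf Definition.} A {\em diagram} $Z$ consists of $d$ rows. Row $a$
has $n_a\geq0$ boxes, with {\em contents}
$w_a,w_a+\gamma,\dots,w_a+(n_a-1)\gamma$. Two rows $a<a'$ are {\em linked} if
$w_a-w_{a'}\in\Lambda+\gamma\Z$. For linked rows we require that
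\[
w_a-w_{a'}\quad\text{and}\quad (w_a+n_a\gamma)-(w_{a'}+n_{a'}\gamma)
\]
be positive integer multiples of $\gamma$. A {\em subdiagram} $\nu$ is a
diagram with the same $w_a$ and with row lengths $\nu_a\leq n_a$. We call $Z$
{\em free} if all rows have one box and no two are linked.
\medskip

Each class of linked rows is a skew Young diagram, with its usual contents
multiplied by $\gamma$ and translated. For example, the Young diagram
$n_1\geq\dots\geq n_d$ has $w_a=w_1-(a-1)\gamma$. A subdiagram is determined by
the multiset of its contents. Products over $c\in\nu$ are taken over this
multiset, so that
\begin{equation}\label{etel}
\prod_{c\in\nu}\alpha(c-y)=
\prod_{a=1}^d\frac{\theta(y-w_a-\gamma\nu_a)}{\theta(y-w_a)}.
\end{equation}

Let $n=\sum n_a$. A (standard) tableau is a chain of subdiagrams from
$\emptyset$ to $Z$ in which one box is added at each step. We identify it with
the sequence $z=(z_1,\dots,z_n)$ of the added contents, and write $\Tab Z$ for
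the set of tableaux. Let $s_k$ exchange the entries $k$ and $k+1$ of a
sequence. Recall that $z_k-z_{k+1}\notin\Lambda$, and that $s_kz$ is a tableau
unless $z_{k+1}=z_k+\gamma$ (the boxes are in one row) or $z_{k+1}=z_k-\gamma$
(they are in one column). Any two tableaux are connected by such exchanges.

Functions on $\Tab Z$ are extended by zero to all other sequences. Define
operators on $\C^{\Tab Z}$ by
\begin{equation}\label{eR}
(R^Z_k(u)f)(z)=\alpha(z_k-z_{k+1})f(s_kz)+\beta(u,z_k-z_{k+1})f(z),
\end{equation}
and put $\check R^Z_k(u)=R^Z_k(u)/\alpha(-u)$. We omit the superscript when it
is clear.

These operators contain the $R$-matrix of $E$, which in the conventions of
\cite{FV} is
\[
R(u,\lambda)=\sum_iE_{ii}\otimes E_{ii}+\sum_{i\neq j}
\frac{\alpha(\lambda_i-\lambda_j)E_{ii}\otimes E_{jj}
+\beta(u,\lambda_i-\lambda_j)E_{ij}\otimes E_{ji}}{\alpha(-u)}.
\]
Let $e_i$ be the basis of $V=\C^N$ and $\omega_i$ the weight of $e_i$. We
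always evaluate at points $\lambda\in\C^N$ with
$\lambda_i-\lambda_j\notin\Lambda+\gamma\Z$ for $i\neq j$. For
$\mu\in\Z_{\geq0}^N$, let $X(\lambda,\mu)$ be the diagram with $N$ unlinked
rows whose $i$th row has contents $\lambda_i-(\mu_i-1)\gamma,\dots,\lambda_i$.
A tensor $e_{i_1}\otimes\dots\otimes e_{i_n}$ of weight $\mu$ corresponds to
the tableau whose $k$th box lies in row $i_k$. Comparing the formulas gives
\begin{equation}\label{eFelder}
\check R_k^{X(\lambda,\mu)}(u)=
R\Bigl(u,\lambda-\gamma\sum_{j>k+1}h^{(j)}\Bigr)^{(k,k+1)}P^{(k,k+1)},
\end{equation}
where $h^{(j)}$ is the weight of the $j$th factor and $P$ is the flip.

\begin{lemma}\label{lYB}
For every diagram, $R_k(u)$ commutes with $R_j(v)$ if $|j-k|>1$, and
\begin{gather*}
R_k(u)R_k(-u)=\alpha(u)\alpha(-u),\\
R_k(u)R_{k+1}(u+v)R_k(v)=R_{k+1}(v)R_k(u+v)R_{k+1}(u).
\end{gather*}
\end{lemma}
\begin{prf}
The first claim is clear. For free diagrams the other two are, by
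\eqref{eFelder}, the unitarity and the dynamical Yang--Baxter equation. By
continuity they hold for the operators \eqref{eR} on functions of all orderings
of any numbers that are distinct modulo $\Lambda$. To an ordering assign the
set of pairs $(c,c+\gamma)$ in which $c$ comes first. As $\alpha(-\gamma)=0$,
the operators are block triangular for the inclusion of these sets. Hence the
diagonal blocks obey the relations.

For a general diagram, each relation involves two or three consecutive boxes
of a tableau. They form a skew shape with at most three boxes. Their contents
are therefore distinct modulo $\Lambda$, and two of them are adjacent exactly
when their contents differ by $\pm\gamma$. So their standard orderings form
one of the diagonal blocks.
\end{prf}

Let $t\in\C^n$ and $\pi\in S_n$. Rearrange $t$ into $\pi t$ along a reduced
word. Whenever the entries $t',t''$ at the places $k,k+1$ are exchanged, apply
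$R_k(t''-t')$. By the lemma, the product $R_\pi(t)$ does not depend on the
word. We define $\check R_\pi(t)$ in the same way. If $s_k\pi=\pi s_j$ is
longer than $\pi$, then
\begin{equation}\label{epass}
R_k(t_{j+1}-t_j)R_\pi(t)=R_\pi(s_jt)R_j(t_{j+1}-t_j).
\end{equation}

\section{The modules associated to skew Young diagrams}
Let $X$ and $Z$ be diagrams with $n$ boxes each. Let $\cM(X,Z)$ be the space
of functions $f(x,z)$ on $\Tab X\times\Tab Z$ such that, for all $k$ and all
$z\in\Tab Z$,
\begin{equation}\label{ea}
\alpha(z_k-z_{k+1})f(\cdot,s_kz)=R^X_k(z_{k+1}-z_k)f(\cdot,z).
\end{equation}
Written out, this is a relation between $f(x,z)$, $f(s_kx,z)$ and $f(x,s_kz)$.
Since $\beta(-u,v)=-\beta(-v,u)$, it is the same relation as
\begin{equation}\label{eb}
\alpha(x_k-x_{k+1})f(s_kx,\cdot)=R^Z_k(x_{k+1}-x_k)f(x,\cdot).
\end{equation}
The two diagrams thus play symmetric roles.

For a composition $\mu$ of $n$, let $H_\mu(Z)$ be the common kernel of the
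$R^Z_k(\gamma)$ with $k$ not a partial sum of $\mu$. We have
\[
(R_k^Z(\gamma)g)(z)=\alpha(z_k-z_{k+1})\bigl(g(s_kz)-g(z)\bigr).
\]
So $g$ lies in $H_\mu(Z)$ exactly when it depends only on the subdiagrams of
sizes $\mu_1,\mu_1+\mu_2,\dots$ of a tableau, and vanishes if one of their
successive differences has two boxes in a column. In other words, $H_\mu(Z)$ is
the space of functions on the semistandard tableaux of shape $Z$ and weight
$\mu$.

\begin{proposition}\label{pdual}
Let $X$ have unlinked rows of lengths $\mu_1,\dots,\mu_N$, and let $x^0$ be the
tableau that lists them one after the other. Then $f\mapsto f(x^0,\cdot)$ is an
isomorphism from $\cM(X,Z)$ onto $H_\mu(Z)$, and
$f(\pi x^0,\cdot)=\check R^Z_\pi(x^0)f(x^0,\cdot)$ whenever $\pi x^0\in\Tab X$.
\end{proposition}
\begin{prf}
If $x_k,x_{k+1}$ are in one row, \eqref{eb} says that $R_k^Z(\gamma)$ kills
$f(x,\cdot)$. Otherwise it says that
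$f(s_kx,\cdot)=\check R^Z_k(x_{k+1}-x_k)f(x,\cdot)$. This proves the formula,
the injectivity, and the inclusion of the image in $H_\mu(Z)$.

Given $g\in H_\mu(Z)$, put $f(\pi x^0,\cdot)=\check R^Z_\pi(x^0)g$. The
equations of the second kind hold by Lemma \ref{lYB}. Suppose that the entries
$k,k+1$ of $\pi x^0$ are in one row. They are then neighbours in $x^0$ too, say
at the places $j,j+1$. Since $R^Z_j(\gamma)g=0$, the equation of the first kind
follows from \eqref{epass}.
\end{prf}

Write $V(z)=V(z_1)\otimes\dots\otimes V(z_n)$ for the product of vector
representations with evaluation points $z_k$. By \eqref{eFelder}, the operator
in \eqref{ea} for $X=X(\lambda,\mu)$ is a morphism $V(z)\to V(s_kz)$ of
$E$-modules. Hence the family of subspaces
\[
V_Z(\lambda)=\bigoplus_\mu\cM(X(\lambda,\mu),Z)\subset
\bigoplus_{z\in\Tab Z}V(z)
\]
is the kernel of a morphism, and the $L$-operator preserves it.
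\medskip

\noindent{\bf Definition.} The $E$-module $V_Z$ is the space
$\bigoplus_\mu H_\mu(Z)$, with the $L$-operator transported from $V_Z(\lambda)$
by Proposition \ref{pdual}.
\medskip

Its character is the skew Schur polynomial of $Z$. If the rows of $Z$ are
unlinked, we can apply Proposition \ref{pdual} with the diagrams exchanged, and
find $V_Z\simeq S^{n_1}V(w_1)\otimes\dots\otimes S^{n_d}V(w_d)$.

As in \cite{FV}, the module $\wedge^mV(y)$ is the quotient of
$V(y)\otimes\dots\otimes V(y+(m-1)\gamma)$ by the sum of the kernels of the
$R_k(\gamma)$. Its underlying space is the usual exterior power, with basis
$e_I$ of weight $\omega_I=\sum_{i\in I}\omega_i$. Let $\pi$ move the last $m$ of
$n+m$ factors to the front. By \eqref{epass}, $R_\pi$ induces a map
\[
C_m(y,\lambda):V(z)\otimes\wedge^mV(y)\to\wedge^mV(y)\otimes V(z),
\]
which we call the {\em crossing}. By \eqref{epass} again, the crossings
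preserve the equations \eqref{ea}, so they are defined on $V_Z$. The map $C_m$
is a product of $n$ crossings with one site each.

\begin{lemma}\label{lsite}
Let $n=1$ and $u=y-z_1$. Let $e_I^{i\to j}$ be $e_I$ with its factor $e_i$
replaced by $e_j$. Then
\begin{multline*}
C_m(y,\lambda)\,e_j\otimes e_I=
\delta_{j\notin I}\prod_{i\in I}\alpha(\lambda_i-\lambda_j)\,e_I\otimes e_j\\
+\sum_{i\in I}\beta(u,\lambda_j-\lambda_i-\gamma\delta_{ij})
\prod_{i'\in I\setminus i}\alpha(\lambda_{i'}-\lambda_i)\,
e_I^{i\to j}\otimes e_i.
\end{multline*}
\end{lemma}
\begin{prf}
The map is induced by $R_m(u+(m-1)\gamma)\cdots R_1(u)$. We compute the part of
the image that ends in $e_i$. If $i\notin I$, then $i=j$ and every factor must
carry $e_j$ one place to the right. If $i\in I$, lift $e_I$ to a tensor that
begins with $e_i$. For $j\in I\setminus i$ we get zero, because $e_j$ occurs
twice in the exterior product. In the other cases $R_1(u)$ must act by its
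diagonal entry, and every later factor must carry $e_i$ one place to the right.
\end{prf}

\section{Spin Ruijsenaars operators}\label{sA}
Let $Z$ have $n=N\ell$ boxes. The zero weight space of $V_Z$ is then
$H=H_{(\ell,\dots,\ell)}(Z)$. For $I\subset\{1,\dots,N\}$, let $x^I=\pi x^0$ be
the tableau of $X(\lambda,(\ell,\dots,\ell))$ that lists first the rows in $I$
and then the others, both in increasing order. Put
\[
\cR_I(\lambda)=\check R^Z_\pi(x^0),\qquad
A_I(\lambda)=\prod_{i\in I,\,j\notin I}
\frac{\theta(\lambda_i-\lambda_j+\ell\gamma)}{\theta(\lambda_i-\lambda_j)}.
\]
By Proposition \ref{pdual}, applied to both orders of the rows, $\cR_I$ is an
automorphism of $H$. It is a product of fused $R$-matrices with spectral
parameters $\lambda_i-\lambda_j$. If the rows of $Z$ are unlinked, then $H$ is
a weight space of $(S^\ell\C^d)^{\otimes N}$, and these are the $R$-matrices of
the $\ell$th symmetric powers for $gl_d$. Each of the $N$ particles then
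carries a spin in $S^\ell\C^d$.
\medskip

\noindent{\bf Definition.} Let $\hbar\neq0$ and
$\Gamma_If(\lambda)=f(\lambda-\hbar\omega_I)$. For a subdiagram $\nu$ with
$m\ell$ boxes, let $P_\nu$ be the projector onto the tableaux passing through
$\nu$. The {\em spin Ruijsenaars operator} with step $\hbar$ and coupling
constant $\ell\gamma/\hbar$ is
\begin{equation}\label{eD}
D_\nu=\sum_{|I|=m}A_I(\lambda)\,\cR_I(\lambda)^{-1}P_\nu\,\Gamma_I\,
\cR_I(\lambda).
\end{equation}

The transfer matrices of $V_Z$ act on $H$-valued functions by
\[
t_m(y)f(\lambda)=\sum_{|I|=m}(e_I^*\otimes1)\,C_m(y,\lambda)\,
f(\lambda-\gamma\omega_I)\otimes e_I.
\]
The normalization of \cite{FV} uses $\check R$ in place of $R$, and gives
\[
T_m(y)=t_m(y)\prod_{c\in Z}\frac{\theta(y-c+(m-1)\gamma)}{\theta(y-c-\gamma)}.
\]

\begin{thm}\label{tA}
For every diagram $Z$ with $N\ell$ boxes and for $m=1,\dots,N$,
\[
t_m(y)=\sum_{\nu\subset Z,\ |\nu|=m\ell}\ \prod_{a=1}^d
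\frac{\theta(y-w_a-\gamma\nu_a)}{\theta(y-w_a)}\;D_\nu,\qquad \hbar=\gamma.
\]
\end{thm}
\begin{prf}
Regard $f(\lambda)$ as an element of $V_Z(\lambda)$. The $I$th term of
$t_m(y)f(\lambda)$ also lies in $V_Z(\lambda)$. We compute its value at
$(x^I,z)$ for any $z\in\Tab Z$. The auxiliary vector enters from the right as
$e_I$ and leaves on the left as $e_I$. The outgoing indices at the first
$m\ell$ sites lie in $I$, and the remaining ones do not.

Go through the last $n-m\ell$ sites from the right. At each of them only the
first term of Lemma \ref{lsite} contributes. The product of these terms is
\[
\prod_{i\in I,\,j\notin I}\ \prod_{r=0}^{\ell-1}
\alpha(\lambda_i-\lambda_j+r\gamma)=A_I(\lambda).
\]
Go through the first $m\ell$ sites from the left. At each of them the outgoing
index $i$ occurs in the outgoing auxiliary vector. This happens only for the
term $j=i$ of the lemma. Let $\lambda'$ be the dynamical parameter at the site
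$k$, and let $\phi_I(\lambda)$ be the product of the
$\theta(\lambda_i-\lambda_{i'})$ over $i<i'$ in $I$. The term is
\[
\alpha(z_k-y)\,\phi_I(\lambda'-\gamma\omega_i)/\phi_I(\lambda').
\]
The ratios telescope to $1$, since every $i\in I$ occurs $\ell$ times.

No index has changed at any site. So the required value is
$A_I(\lambda)\prod_{k\leq m\ell}\alpha(z_k-y)$ times the value of
$f(\lambda-\gamma\omega_I)$ at $(x^I,z)$, where $x^I$ now refers to the shifted
point. We pass from $x^I$ to $x^0$ on both sides by Proposition \ref{pdual},
and use \eqref{etel}.
\end{prf}

\noindent{\bf Example.} Let $Z$ be one row with $w_1=0$, so that
$V_Z=S^{N\ell}V(0)$. There is one tableau and $\check R^Z_k=1$. The only
$D_\nu$ with $|\nu|=m\ell$ is the Ruijsenaars operator
$M_m=\sum_{|I|=m}A_I\Gamma_I$. We obtain Theorems 4.1 and 5.2 of \cite{FV} in
the form
\[
T_m(y)=\frac{\theta(y-m\ell\gamma)}{\theta(y)}
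\prod_{r=0}^{m-1}\frac{\theta(y+r\gamma)}{\theta(y+(r-N\ell)\gamma)}\;M_m.
\]

\section{Pl\"ucker relations and the commutant}\label{sB}
From now on we take $\ell=1$ in \eqref{eD} and allow any step $\hbar\neq0$. We
write $x\in\C^n$ for the variable. The $D_\nu$ act on meromorphic functions
with values in $\C^{\Tab Z}$, and $D_\emptyset=1$,
$D_Z=\Gamma_1\cdots\Gamma_n$.

By Lemma \ref{lYB}, the formula
$(s_k\cdot f)(x)=\check R^Z_k(x_k-x_{k+1})f(s_kx)$ defines an action of $S_n$.
We call invariant functions and operators {\em symmetric}. A function is
symmetric exactly when it satisfies \eqref{eb}, or equivalently \eqref{ea}. Put
\[
Y_m=A_{\{1,\dots,m\}}\Gamma_1\cdots\Gamma_m.
\]
If $|\nu|=m$, then $P_\nu Y_m$ commutes with $S_m\times S_{n-m}$, and $D_\nu$
is the sum of its conjugates over the cosets. Hence $D_\nu$ is symmetric.

By averaging polynomials we find symmetric functions with prescribed values at
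finitely many points $x-\hbar r$, $r\in\Z^n$, for generic $x$. Therefore a
difference operator is determined by its action on symmetric functions. In
particular, it is symmetric if it preserves them.

Let $\Sigma=\{w_a+j\gamma:1\leq a\leq d,\ 0\leq j\leq n_a\}$. Its points are
distinct modulo $\Lambda$. The Grassmannian of $d$-planes in $\C^\Sigma$ has
Pl\"ucker coordinates $p(t_1,\dots,t_d)$, alternating in $t_i\in\Sigma$. Put
\[
K(\nu)=(w_a+\gamma\nu_a)_{a=1}^d,\qquad p_\nu=p(K(\nu)),\qquad
\phi(t_1,\dots,t_d)=\prod_{i<j}\theta(t_i-t_j).
\]
Order $\Sigma$ class by class, and inside a class in the direction of $\gamma$.
The sets $K(\nu)$ then form the Bruhat interval from $K(\emptyset)$ to $K(Z)$.
The vanishing of the other coordinates defines the skew Schubert (or
Richardson) variety $\cX_Z$.

We use two standard facts \cite{Fu,KrL}. The homogeneous ideal of $\cX_Z$ is
generated by these other coordinates and by the Pl\"ucker relations
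\begin{equation}\label{ePl}
\sum_{j=0}^d(-1)^jp(t_j,A)\,p(t_0,\dots,\widehat{t_j},\dots,t_d)=0,
\qquad A\in\Sigma^{d-1}.
\end{equation}
The products $p_\nu p_{\nu'}\cdots$ with $\nu\subseteq\nu'\subseteq\cdots$,
called standard monomials, form a basis of the quotient.

Finally, let $\cK$ be the ring spanned by the meromorphic functions on $\C^n$
that have period $1$ in each $x_i$ and are multiplied by constants under the
shifts $x_i\mapsto x_i+\tau$. The coefficients of the $D_\nu$ have entries in
$\cK$.

\begin{thm}\label{tB}
Let $Z$ be any diagram and $\hbar\neq0$.
\begin{enumerate}
\item[(i)] The operators $D_\nu$, $\nu\subset Z$, commute.
\item[(ii)] The algebra $\C[D_\nu]$ is isomorphic to the coordinate ring of the
chart $p_\emptyset\neq0$ of $\cX_Z$, by
\[
\frac{p_\nu}{p_\emptyset}\mapsto
\frac{\phi(K(\emptyset))}{\phi(K(\nu))}\,D_\nu.
\]
\item[(iii)] Suppose that $\hbar$ is not a torsion point of $\C/\Lambda$. A
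symmetric difference operator with entries in $\cK$ that commutes with all
$D_\nu$ lies in $\C[D_\nu][D_Z^{-1}]$. If it contains no negative powers of
the $\Gamma_i$, it lies in $\C[D_\nu]$.
\end{enumerate}
\end{thm}

The proof starts with free diagrams. Their subdiagrams are the subsets $S$ of
the set of contents, and we write $D_c$ for $D_{\{c\}}$.

\begin{lemma}\label{lfree}
Let $Z$ be free, $|S|=m$, and let $z'$, $z''$ be orderings of $S$ and of its
complement. For symmetric $f$,
\begin{equation}\label{erot}
(D_Sf)(x,(z'',z'))=\prod_{s\in S,\,c\notin S}\alpha(c-s)\;
f(\tilde x,(z',z'')),
\end{equation}
where $\tilde x=(x_{n-m+1}-\hbar,\dots,x_n-\hbar,x_1,\dots,x_{n-m})$. Moreover,
\begin{equation}\label{eprod}
D_cD_S=\prod_{s\in S}\alpha(c-s)\alpha(s-c)\;D_{S\cup c},\qquad c\notin S,
\end{equation}
and all $D_S$ commute.
\end{lemma}
\begin{prf}
In \eqref{eD}, the factor $\cR_I^{-1}$ has to move $S$ from the first $m$
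places to the last $m$ places. This takes $m(n-m)$ exchanges. Only
$I=\{n-m+1,\dots,n\}$ provides so many $R$-matrices, and each must act by the
first term of \eqref{eR}. Their normalizing factors cancel $A_I$. This gives
\eqref{erot}.

Applying \eqref{erot} twice proves \eqref{eprod} for the component
$(z'',z',c)$, where $z''$ now orders the complement of $S\cup c$. This is
enough, since by \eqref{ea} one component determines a symmetric function. By
\eqref{eprod} the $D_c$ commute, and each $D_S$ is a multiple of a product of
them.
\end{prf}

We next transfer identities from free diagrams to $Z$. Let $\cO$ be the ring of
germs of holomorphic functions at the finite subset of $\C^n$ formed by all
orderings of the contents of $Z$. An {\em expression} is a non-commutative
polynomial in elements of $\cO$ and symbols $R_k(u)$, $u\notin\Lambda$. It acts
on $\C^{\Tab Z}$, the germs acting by multiplication by their values. It acts
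in the same way on $\C^{\Tab Z'}$ for all free diagrams $Z'$ whose contents are
close enough to those of $Z$.

\begin{lemma}\label{lspec}
If an expression acts by zero for all these $Z'$, it acts by zero for $Z$. The
same is true for contour integrals of expressions whose germs depend
holomorphically on a parameter.
\end{lemma}
\begin{prf}
Write $\beta_k(u)=\beta(u,z_k-z_{k+1})$. For $Z$ and for every $Z'$ we have
\begin{align*}
R_k(u)-R_k(\gamma)&=\beta_k(u)-\beta_k(\gamma),\\
R_k(u)\varphi-(s_k\varphi)R_k(u)&=\beta_k(u)(\varphi-s_k\varphi),
\qquad\varphi\in\cO.
\end{align*}
The right-hand sides lie in $\cO$, because the poles at $z_k=z_{k+1}$ cancel.
With Lemma \ref{lYB} it follows that, modulo shorter words, the $R_k(\gamma)$
satisfy the braid relations and have square zero. Every expression can thus be
brought to the form $\sum_\pi\varphi_\pi Q_\pi$, where $\varphi_\pi\in\cO$ and
$Q_\pi$ is the product of the $R_k(\gamma)$ along a fixed reduced word of
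$\pi$. The reduction is the same for all the diagrams. It preserves holomorphic
dependence on a parameter, so integrals have this form too.

For $Z'$, the operator $Q_\pi$ is an invertible diagonal matrix times the
permutation $\pi$, plus terms with shorter permutations. So if the sum acts by
zero, every $\varphi_\pi$ vanishes on $\Tab Z'$. These points are dense, and
hence $\varphi_\pi=0$.
\end{prf}

Let $\varphi\in\cO$ be a symmetric function of $z_1,\dots,z_m$, and replace
$P_\nu$ by $\varphi$ in \eqref{eD}. At a generic $x$, the coefficients of the
resulting operator are expressions. For $Z$ and for each $Z'$ it acts as
$\sum_{|\nu|=m}\varphi(\nu)D_\nu$, where $\varphi$ is evaluated at the contents
of $\nu$. By the two lemmas all such operators commute. With locally constant
$\varphi$ we get each single $D_\nu$ of $Z$. This proves (i).

For (ii), draw small discs around the points of $\Sigma$. Write $D_K=D_\nu$ if
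$K$ is the set $K(\nu)$, and $D_K=0$ for all other sets.

\begin{lemma}\label{lbil}
Let $\Psi(y)$ be a difference operator whose coefficients are expressions,
holomorphic in $y$ near the boundaries of the discs. Suppose that for $Z$ and
for each $Z'$ it is meromorphic in the discs, with poles only at the contents.
Suppose also that for $Z'$ the poles are at most simple, with
\begin{equation}\label{eres}
\res_{y=c}\Psi(y)=-\kappa\,D_c\Psi(c+\gamma),\qquad c\in Z'.
\end{equation}
Then for $Z$, and for every $A\subset\Sigma$ with $d-1$ elements,
\begin{equation}\label{ebil}
\sum_{t\in\Sigma\setminus A}D_{A\cup t}\,\res_{y=t}
\frac{\prod_a\theta(y-w_a)}{\prod_{s\in A\cup t}\theta(y-s)}\,\Psi(y)=0.
\end{equation}
\end{lemma}
\begin{prf}
Let $\xi$ be equal to a non-zero constant on each closed disc, and put
\[
\Psi^*(y)=\frac1{\xi(y)}\sum_\nu\prod_{c\in\nu}
\frac{\xi(c+\gamma)}{\xi(c)\,\alpha(c-y)}\,D_\nu.
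\]
Its coefficients are expressions. For $Z'$ its poles in the discs are simple
and lie at the points $c+\gamma$. The terms with $c\in\nu$ vanish at $y=c$.
Using \eqref{eprod} and $\alpha(s-c-\gamma)\alpha(c-s)=1$, we find
\[
\res_{y=c+\gamma}\Psi^*(y)=\kappa\,\Psi^*(c)D_c.
\]
The residues of $\Psi^*\Psi$ at $c$ and at $c+\gamma$ therefore cancel, and its
integral over the boundary of all the discs is zero. By Lemma \ref{lspec} the
integral vanishes for $Z$. For $Z$, formula \eqref{etel} gives
\[
\Psi^*(y)=\frac1{\xi(y)}\prod_a\frac{\theta(y-w_a)}{\xi(w_a)}
\sum_K\prod_{s\in K}\frac{\xi(s)}{\theta(y-s)}\,D_K.
\]
Multiply the integral by $\prod_a\xi(w_a)$ and take the coefficient of
$\prod_{s\in A}\xi(s)$.
\end{prf}

Let $\eta$ be another such locally constant function, and take
\[
\Psi(y)=\eta(y)\sum_\nu\prod_{c\in\nu}
\frac{\eta(c+\gamma)\,\alpha(c-y)}{\eta(c)}\,D_\nu.
\]
For $Z'$, the terms with $c\in\nu$ vanish at $y=c+\gamma$, and \eqref{eres}
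follows from \eqref{eprod} as above. Insert \eqref{etel} into \eqref{ebil},
multiply by $\prod_a\eta(w_a)$, and take the coefficient of
$\prod_{s\in B}\eta(s)$ for a set $B$ of $d+1$ points. The result is
\[
\sum_{t\in B\setminus A}
\frac{\prod_{s\in B\setminus t}\theta(t-s)}{\prod_{s\in A}\theta(t-s)}\,
D_{A\cup t}D_{B\setminus t}=0.
\]
After division by $\phi(A)\phi(B)$ this is \eqref{ePl} for $p(K)=D_K/\phi(K)$.
So the map in (ii) is a well defined surjective homomorphism.

To see that it is injective, order the shifts $\Gamma^r$, $r\in\Z^n$,
lexicographically. The leading term of $D_\nu$ is $P_\nu Y_{|\nu|}$. The $Y_m$
commute, being the leading terms of the sums $\sum_{|\nu|=m}D_\nu$. Put
$Y^r=\prod_mY_m^{r_m-r_{m+1}}$, with $r_{n+1}=0$. Up to a non-zero factor, the
image of a standard monomial is
\begin{equation}\label{est}
\prod_{m:\,r_m\neq r_{m+1}}D_{\nu^m}^{\,r_m-r_{m+1}},
\end{equation}
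where $r_1\geq\dots\geq r_n\geq0$ and the $\nu^m$ form a chain with
$|\nu^m|=m$. Its leading term is $\bigl(\prod P_{\nu^m}\bigr)Y^r$. For fixed
$r$, different chains give non-zero projectors with disjoint supports. Hence
the operators \eqref{est} are linearly independent, which proves (ii).

For (iii), note first that a function in $\cK$ with period $\hbar$ in every
variable is constant. Indeed, its components with fixed multipliers are again
periodic. As a function of one variable, a non-zero component has a finite
$\hbar$-invariant divisor on $\C/\Lambda$, which must be empty. It is then a
multiple of $e^{2\pi ijx}$ with $j\in\Z$ and $j\hbar\in\Z$, so $j=0$.

Now let $G$ be an operator as in (iii). We may assume that it is homogeneous in
the $\Gamma_i$. Write its leading term as $B(x)Y^r$. By symmetry,
$r_1\geq\dots\geq r_n$. Commutation with $D_\nu$ gives
\[
P_\nu B(x-\hbar\omega_1-\dots-\hbar\omega_m)=B(x)P_\nu,\qquad m=|\nu|.
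\]
Summing over $|\nu|=m$ shows that $B$ is periodic, hence constant. It then
commutes with all $P_\nu$, so it is multiplication by a function on $\Tab Z$.

If $r_k=r_{k+1}$ with $k<n$, then $s_k$ commutes with $BY^r$ and with $Y^r$. So
$B$ commutes with $\check R_k$, and takes the same value at $z$ and $s_kz$ when
both are tableaux. It follows that $B$ depends only on the subdiagrams of the
sizes $m$ with $r_m\neq r_{m+1}$. We can therefore remove the leading term of
$G$ by subtracting multiples of the operators \eqref{est}, now with any
$r_n\in\Z$. Only finitely many decreasing sequences with the same sum precede
$r$, so the process ends. If $G$ has no negative powers, then $r_n\geq0$ at
every step. The proof of Theorem \ref{tB} is complete.
\medskip

\noindent{\bf Example.} For unlinked rows,
$\cX_Z=\mathbb P^{n_1}\times\dots\times\mathbb P^{n_d}$. The algebra is then
the polynomial ring in the $n$ operators $D_\nu$ with $\nu\neq\emptyset$
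contained in one row. For the Young diagram $(2,1)$ it has four generators and
the single relation
\[
D_{(2)}D_{(1,1)}=\frac{\theta(\gamma)\theta(3\gamma)}{\theta(2\gamma)^2}\,
D_{(1)}D_{(2,1)}.
\]

\section{Twisted transfer matrices and integer coupling constants}\label{sC}
For vector spins, Theorem \ref{tA} reaches only the coupling constant $1$. We
now realize every positive integer $b$. Let $Z$ have $n$ boxes, and put
$\hbar=\gamma/b$ and $N=nb$. Let $\sigma\in S_N$ have $n$ cycles of length $b$.
It acts on $V$ and on $\lambda$ by permuting coordinates. Put
\[
g\lambda=\sigma\lambda-\hbar(1,\dots,1),\qquad
\mu(\lambda)=(\lambda-g\lambda)/\gamma,
\]
and let $\Omega$ be the set of $\lambda$ with $\mu(\lambda)\in\Z_{\geq0}^N$.

The coordinates of $\mu(\lambda)$ in one cycle add up to $1$. For
$\lambda\in\Omega$, the $i$th cycle therefore has exactly one index $j$ with
$\mu_j=1$. If $x_i=\lambda_j$, the coordinates of $\lambda$ at
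$j,\sigma(j),\dots$ are
\[
x_i,\ x_i-\hbar,\ \dots,\ x_i-(b-1)\hbar.
\]
For generic $x$, no two coordinates of $\lambda$ agree modulo
$\Lambda+\gamma\Z$, and the boxes of $X(\lambda,\mu(\lambda))$ have contents
$x_1,\dots,x_n$. The centralizer of $\sigma$ in $S_N$ acts simply transitively
on the points of $\Omega$ with a given generic set of contents.

Consider meromorphic functions $F$ on $\Omega$, equivariant under this
centralizer, such that $F(\lambda)\in V_Z(\lambda)$ has weight $\mu(\lambda)$.
By the last remark, $F(\lambda)(x,z)=f(x,z)$ identifies them with the symmetric
functions $f$ of Section \ref{sB}. We extend $F$ by zero outside $\Omega$. The
{\em twisted transfer matrices} are
\begin{equation}\label{etw}
t^\sigma_m(y)F(\lambda)=\sum_{|I|=m}(e_I^*\sigma^{-1}\otimes1)\,
C_m(y,\lambda)\,F(\lambda-\gamma\omega_I)\otimes e_I,
\end{equation}
with $t_0^\sigma=1$ and $t^\sigma_m=0$ for $m>N$. They preserve these functions
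and commute with each other (see the Appendix). By Lemma \ref{lsite}, their
poles in $y$ lie at the contents of $Z$ modulo $\Lambda$. For $b=1$ they are
the transfer matrices of Section \ref{sA} with $\ell=1$.

\begin{thm}\label{tC}
For every diagram $Z$ and every integer $b\geq1$, the algebra generated by the
$t^\sigma_m(y)$ is the algebra $\C[D_\nu]$ of spin Ruijsenaars operators with
coupling constant $b$.
\end{thm}

\begin{lemma}\label{lfus}
If $Z$ is free, the poles of $t_m^\sigma(y)$ are at most simple, and
\[
\res_{y=c}t^\sigma_m(y)=-\kappa\,D_c\,t^\sigma_{m-1}(c+\gamma),
\qquad c\in Z,\quad m\geq1.
\]
\end{lemma}
\begin{prf}
The poles are at most simple by Lemma \ref{lsite}. For $m=1$ it suffices to
compare one component $z$, and we choose it with $z_n=c$. The crossing is
$R_1(y-z_1)\cdots R_n(y-z_n)$, and the residue of the last factor is $-\kappa$.
By \eqref{ea}, the other factors turn the component $z$ of $F$ into
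$\prod_{k<n}\alpha(z_k-c)$ times the component $(c,z_1,\dots,z_{n-1})$. The
incoming auxiliary vector $e_j$ becomes the last site, so $\lambda_j=x_n$. The
outgoing one is $e_{\sigma(j)}$, and its box has content
$(g\lambda)_{\sigma(j)}=x_n-\hbar$. The argument of $f$ is therefore
$(x_n-\hbar,x_1,\dots,x_{n-1})$, in agreement with \eqref{erot}.

Let $m>1$, and let $J$ be the kernel of
$V(y)\otimes\wedge^{m-1}V(y+\gamma)\to\wedge^mV(y)$. By Proposition \ref{pA},
\[
t^\sigma_1(y)\,t^\sigma_{m-1}(y+\gamma)=t^\sigma_m(y)+t^\sigma_J.
\]
The crossing of the site $V(c)$ with $V(y)\otimes\wedge^{m-1}V(y+\gamma)$ is
induced by $R_m(u+(m-1)\gamma)\cdots R_1(u)$, where $u=y-c$. Its residue at
$u=0$ is $-\kappa R_m((m-1)\gamma)\cdots R_2(\gamma)$. This kills
$V(c)\otimes J$, because $J$ is spanned by the classes of tensors symmetric in
their first two factors. The other sites are regular at $y=c$. Hence
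$t_J^\sigma$ has no pole there, and the claim follows from the case $m=1$.
\end{prf}

We can now prove the theorem. If $\lambda-\gamma\omega_I$ lies in $\Omega$, its
contents are $x_i-r_i\hbar$, where $r_i$ is the number of elements of $I$ in
the $i$th cycle. This is seen by summing the coordinates of a cycle. Thus
\[
(t^\sigma_m(y)f)(x,z)=\sum_{r,\pi}\varphi_{r,\pi}(x,z,y)\,f(\pi(x-\hbar r),z),
\]
with $\pi\in S_n$, $r_i\geq0$ and $\sum r_i=m$. By Lemma \ref{lsite}, the
functions $\varphi_{r,\pi}$ do not depend on the diagram, lie in $\cK$, and are
holomorphic in $(z,y)$ as long as all $y-z_k\notin\Lambda$.

Substitute $f(\pi x',\cdot)=\check R^Z_\pi(x')f(x',\cdot)$. Then
$t_m^\sigma(y)$ becomes a difference operator of degree $m$ whose coefficients
are expressions, the same ones for $Z$ and for all nearby free $Z'$. It is
symmetric, since it preserves symmetric functions. For $Z'$ it commutes with
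the residues $-\kappa D_c$ of $t_1^\sigma$, and so with all $D_S$. By Lemma
\ref{lspec} it commutes with all $D_\nu$ for $Z$. Theorem \ref{tB}(iii) now
gives $t^\sigma_m(y)\in\C[D_\nu]$.

For the other inclusion, Lemma \ref{lfus} shows that
$\Psi=\sum_mt^\sigma_m$ satisfies \eqref{eres}. Apply Lemma \ref{lbil} with
$A=\{w_1,\dots,w_d\}\setminus w_a$. A set $K(\nu)$ containing $A$ equals
$A\cup\{w_a+|\nu|\gamma\}$. Put $D_{a,j}=D_{A\cup\{w_a+j\gamma\}}$. The part of
degree $m\geq1$ of \eqref{ebil} reads
\begin{equation}\label{eW}
\frac{\theta(m\gamma)}{\theta'(0)}\,D_{a,m}=-\sum_{j=0}^{m-1}D_{a,j}
\res_{y=w_a+j\gamma}\frac{\theta(y-w_a)}{\theta(y-w_a-j\gamma)}\,
t^\sigma_{m-j}(y).
\end{equation}
The values of $t^\sigma_{m-j}$ lie in one graded piece of $\C[D_\nu]$. So they
span a finite dimensional space, and this space contains the residue. By
induction on $m$, every $D_{a,m}$ is a polynomial in transfer matrices. Up to
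constants, the $D_{a,m}$ are the images of the affine coordinates of the chart
$p_\emptyset\neq0$ of the Grassmannian. Each $p_\nu/p_\emptyset$ is, up to
sign, a minor in these coordinates. By Theorem \ref{tB}(ii), all $D_\nu$ are
polynomials in transfer matrices, and Theorem \ref{tC} is proved.
\medskip

\noindent{\it Remark.} Formula \eqref{eW} is a spin analogue of the Wronski
relation of Noumi and Sano \cite{NS}.

\section{Conclusions}
The theorem of \cite{FV} extends from one row to every skew Young diagram, with
the scalar factor replaced by a sum over subdiagrams. For vector spins and any
positive integer coupling, the algebra of transfer matrices is now known by
generators and relations. Its spectrum is a chart of a skew Schubert variety
and depends neither on $\tau$ nor on the coupling.

Two points are not settled here. For $\ell>1$ and more than one row, Theorem
\ref{tA} gives commuting combinations of the $D_\nu$. We do not claim that the
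individual $D_\nu$ commute in that case, and we have not determined the
relations among the transfer matrices. For couplings that are not positive
integers, Theorem \ref{tB} still applies, but we have not realized the
operators as transfer matrices.

\appendix
\section{Commutativity of twisted transfer matrices}
We adapt the argument of \cite[Appendix]{FV} to the setting of Section
\ref{sC}. Let $U$ be a tensor product of exterior powers, or a subquotient of
one by weight graded, $S_N$-stable subspaces that are preserved by crossings.
Let $C_U$ be its crossing with $V_Z$. Define $t_U^\sigma$ by \eqref{etw}, with
$C_U$ in place of $C_m$ and a weight basis of $U$ in place of the $e_I$.

For a weight $\epsilon$ we have
$\mu(\lambda-\gamma\epsilon)+\epsilon=\mu(\lambda)+\sigma\epsilon$. So
$t^\sigma_UF(\lambda)$ has weight $\mu(\lambda)$, and in particular it vanishes
outside $\Omega$. The function $t^\sigma_UF$ is equivariant under the
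centralizer of $\sigma$, because $R(u,\lambda)$ is equivariant under $S_N$.

\begin{proposition}\label{pA}
We have $t^\sigma_U=t^\sigma_J+t^\sigma_{U/J}$ for a subspace $J$ as above, and
$t^\sigma_{U'\otimes U}=t^\sigma_Ut^\sigma_{U'}$. The operators
$t^\sigma_m(y)$ commute.
\end{proposition}
\begin{prf}
The first formula is the additivity of the trace. The second holds because the
crossing with $U'\otimes U$ is the crossing with $U'$, at $\lambda$ minus
$\gamma$ times the weight in $U$, followed by the crossing with $U$ at
$\lambda$.

Let $U$ and $U'$ be exterior powers with generic evaluation points. Their
crossing $B(\lambda):U'\otimes U\to U\otimes U'$ is invertible and preserves
weights. On the components of outgoing weight $\mu(\lambda)$ in $V_Z$, Lemma
\ref{lYB} gives
\[
(B(g\lambda)\otimes1)\,C_{U'\otimes U}=C_{U\otimes U'}\,(1\otimes B(\lambda)).
\]
The $R$-matrix is equivariant and depends only on the differences
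$\lambda_i-\lambda_j$, so $B(g\lambda)=\sigma B(\lambda)\sigma^{-1}$. Hence
$\sigma^{-1}C_{U'\otimes U}$ and $\sigma^{-1}C_{U\otimes U'}$ are conjugate by
$B(\lambda)$, and their traces over each auxiliary weight space agree. The
remaining evaluation points follow by continuity.
\end{prf}

\end{document}
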